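\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\Kr}{K_{r+1}^{(r)}}

\title{Saturation Numbers for Hypergraph Cliques\\ with Prescribed Minimum Codegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat^r_t(n,p)$ be the least number of edges in a $K_p^{(r)}$-saturated $r$-uniform hypergraph on $n$ vertices in which every set of $r-1$ vertices lies in at least $t$ edges. Day conjectured that $\sat^r_t(n,p)=t\binom{n}{r-1}+O(n^{r-2})$ for $r\geq 3$ and $t\geq p-r\geq 1$. The case $t=p-r$ follows from a theorem of Bollob\'as. We disprove the conjecture in every other case. We also show that
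\[
\sat^r_t(n,p)\sim\left(p-r+\frac{t-p+r}{r-1}\right)\binom{n}{r-1}
\]
whenever $t-p$ is large in terms of $r$. For $r=3$ it is enough that $t\geq p$.
\end{abstract}

\section{Introduction}

Saturation problems ask how few edges a maximal structure without a forbidden substructure can have. Write $K_p^{(r)}$ for the complete $r$-uniform hypergraph, or $r$-graph, on $p>r$ vertices. An $r$-graph is \textbf{$K_p^{(r)}$-saturated} if it has no copy of $K_p^{(r)}$ and acquires one whenever a new edge is added. Erd\H{o}s, Hajnal and Moon~\cite{EHM} for $r=2$, and Bollob\'as~\cite{B} in general, proved that the fewest edges such an $r$-graph on $n$ vertices can have is
\begin{equation}\label{eq:bollobas}
\binom nr-\binom{n-p+r}{r}=(p-r)\binom{n}{r-1}+O(n^{r-2}).
\end{equation}
The survey~\cite{CFFS} describes the work that followed.

The \textbf{minimum codegree} of an $r$-graph is the least number of edges that contain a set of $r-1$ vertices. In the extremal example for~\eqref{eq:bollobas} it is only $p-r$. Let $\sat^r_t(n,p)$ be the least number of edges in a $K_p^{(r)}$-saturated $r$-graph on $n$ vertices with minimum codegree at least $t$.

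For graphs, the study of this function goes back to Duffus and Hanson~\cite{DH}, and Bollob\'as conjectured that $\sat_t^2(n,3)=tn-O(1)$. After asymptotic results of Alon, Erd\H{o}s, Holzman and Krivelevich~\cite{AEHK} and of Pikhurko~\cite{P}, Day~\cite{D} proved that $\sat^2_t(n,p)=tn-O(1)$ for all $t\geq p-2$. He proposed the following common extension of his theorem and~\eqref{eq:bollobas}, and gave a construction for its upper bound.

\begin{conjecture}[Day~\cite{D}]\label{conj:day}
For $r\geq 3$ and $t\geq p-r\geq 1$,
\[
\sat^r_t(n,p)=\frac{tn^{r-1}}{(r-1)!}+O(n^{r-2}).
\]
\end{conjecture}

We show that the conjecture holds only in the case given by~\eqref{eq:bollobas}.

\begin{theorem}\label{thm:false}
For $r\geq 3$ and $t>p-r\geq 1$ there is an $\varepsilon>0$ such that $\sat^r_t(n,p)\leq (t-\varepsilon)\binom{n}{r-1}$ for all large $n$.
\end{theorem}

Our main theorem gives the correct coefficient for all but boundedly many values of $t$, for each $r$ and $p$.

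\begin{theorem}\label{thm:main}
Let $r\geq 3$ and $t\geq p-r\geq 1$, and put
\[
c=p-r+\frac{t-p+r}{r-1}.
\]
\begin{enumerate}
\item[(i)] If $r=3$ and $t\geq p$, or if $r\geq 4$ and $r-1$ divides $t-p+r$, then
\[
\sat^r_t(n,p)=c\binom{n}{r-1}+O(n^{r-2}).
\]
\item[(ii)] There is an $m_0=m_0(r)$ such that if $t-p+r\geq m_0$, then
\[
\sat^r_t(n,p)\sim c\binom{n}{r-1}.
\]
\end{enumerate}
\end{theorem}

The lower bound is Theorem~\ref{thm:lower}, which holds for every $t\geq p-r$. The upper bounds are Theorems~\ref{thm:three}, \ref{thm:sums} and~\ref{thm:large}.

Our starting point is the method by which English, Kritschgau, Nahvi and Sprangel~\cite{EKNS} showed that the $k$-uniform saturation number of Berge-$K_\ell$ is asymptotic to $\frac{\ell-2}{k-1}n$. They observe that every non-edge needs hinge vertices, and that a vertex of low degree is a hinge for few non-edges. This forces many edges to meet the vertices of high degree, and each such edge serves at most $k-1$ vertices of low degree. A bounded core with small disjoint groups of vertices attached shows that this count is tight.

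We carry out such a count for $(r-1)$-sets in place of vertices. Hinges of high degree supply $p-r$ edges at a typical $(r-1)$-set, and each of these edges serves only one typical set. With the help of the hypergraph removal lemma, we show that any other edge serves at most $r-1$ typical sets. For graphs the two rates coincide. For $r\geq 3$ they differ, and our constructions attain the better one.

\subsection{Definitions and organization}

Throughout, $r\geq 3$ and
\[
d=r-1,\qquad q=p-r\geq 1,\qquad m=t-q\geq 0,\qquad c=q+\frac md .
\]
Asymptotics are as $n\to\infty$ with $r$, $p$ and $t$ fixed. We write $O_r(1)$ for a quantity bounded in absolute value by a function of $r$ alone. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

Let $G$ be an $r$-graph with $e(G)$ edges. The \textbf{degree} of a vertex or set is the number of edges containing it. A set is a \textbf{clique} if all its $r$-subsets are edges. The \textbf{faces} of an $r$-set $R$ are its $d$-subsets. Adapting a term from~\cite{EKNS}, we call $w\notin R$ a \textbf{hinge} of $R$ if $T+w$ is an edge for every face $T$ of $R$. A $q$-set $Y$ disjoint from $R$ \textbf{completes} $R$ if $T\cup Y$ is a clique for every face $T$ of $R$. Every vertex of such a set $Y$ is a hinge of $R$. If $G$ is $K_p^{(r)}$-saturated, then an $r$-set has a completing set if and only if it is a non-edge.

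Section~\ref{sec:lower} contains the lower bound. Section~\ref{sec:upper} contains the constructions and finishes the proofs of Theorems~\ref{thm:false} and~\ref{thm:main}. Section~\ref{sec:conclusion} describes the cases in which the coefficient remains undetermined.

\section{Lower bound for saturation with prescribed codegree}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For $r\geq 3$ and $t\geq p-r\geq 1$, we have $\sat^r_t(n,p)\geq c\binom nd-O(n^{r-2})$.
\end{theorem}

We use two known tools. The first limits how often a vertex can be a hinge.

\begin{observation}\label{obs:kk}
Given $\alpha\binom nd$ subsets of size $d$ of an $n$-set, at most $\alpha^{r/d}\binom nr$ sets of size $r$ have all their faces among them.
\end{observation}

\begin{proof}
If there are any such $r$-sets, write their number as $\binom xr$ with $x$ real and $r\leq x\leq n$. By Lov\'asz's form of the Kruskal--Katona theorem~\cite[Problem 13.31]{L}, they have at least $\binom xd$ faces. The ratios $\frac{x-i}{n-i}$ do not increase with $i$, so
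\[
\left(\binom xr\Big/\binom nr\right)^{1/r}\leq\left(\binom xd\Big/\binom nd\right)^{1/d}\leq\alpha^{1/d}.\qedhere
\]
\end{proof}

\begin{theorem}[Hypergraph removal lemma~\cite{G,NRS,RS}]\label{thm:removal}
For $d\geq 2$ and $\eta>0$ there is a $\delta>0$ such that, for large $N$, every $d$-graph on $N$ vertices with at most $\delta N^{d+1}$ copies of $K_{d+1}^{(d)}$ can be made $K_{d+1}^{(d)}$-free by deleting at most $\eta N^d$ edges.
\end{theorem}

We first show that a saturated $r$-graph with few edges has at most $q$ vertices of high degree.

\begin{lemma}\label{lem:hubs}
Let $\gamma>0$ and let $n$ be large. Let $G$ be a $K_p^{(r)}$-saturated $r$-graph on an $n$-set $V$, with minimum codegree at least $t$ and $e(G)\leq c\binom nd$. Then at most $q$ vertices have degree greater than $\gamma\binom nd$.
\end{lemma}

\begin{proof}
Write the degree of a vertex $w$ as $\alpha_w\binom nd$. Then $\alpha_w\leq 1$ and $\sum_w\alpha_w\leq rc\leq rt$. Put $\theta=(q+\frac12)/(q+1)$, and choose $\eta>0$ with
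\[
3t\eta\leq\tfrac12\qquad\text{and}\qquad(3t+2)\eta<\gamma(1-\theta^{1/d}).
\]
Choose constants $\gamma\geq\varepsilon_0>\varepsilon_1>\cdots>0$, independent of $G$, such that $rt\varepsilon_0^{1/d}\leq\eta$ and each $\varepsilon_{i+1}$ is sufficiently small in terms of $\varepsilon_i$ and $\eta$. For some $i\leq rt/\eta$, the vertices with $\varepsilon_{i+1}\leq\alpha_w<\varepsilon_i$ satisfy $\sum\alpha_w\leq\eta$. Call these vertices \emph{medium}. Let $A=\{w:\alpha_w\geq\varepsilon_i\}$, so that $|A|\leq rt/\varepsilon_i$.

Call a $d$-set $T\subseteq V\setminus A$ \emph{clean} if $T+w$ is an edge for no medium vertex $w$. At most $\eta\binom nd$ such $d$-sets fail to be clean. Call an $r$-set $R\subseteq V\setminus A$ \emph{bad} if all its faces are clean and no subset of $A$ completes it. A bad non-edge has a hinge $w\notin A$. This hinge is not medium, so $\alpha_w<\varepsilon_{i+1}$. By Observation~\ref{obs:kk}, the number of bad sets is at most
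\begin{equation}\label{eq:bad}
e(G)+\sum_{w:\,\alpha_w<\varepsilon_{i+1}}\alpha_w^{r/d}\binom nr\leq\left(rt\varepsilon_{i+1}^{1/d}+o(1)\right)\binom nr .
\end{equation}

We claim that some family of at most $\eta\binom nd$ sets contains a face of every bad set. Define the \emph{type} of a clean set $T$ to be the family of $q$-sets $Y\subseteq A$ for which $T\cup Y$ is a clique. An $r$-set with clean faces is bad exactly when the types of its faces have empty intersection.

For each sequence of types $\tau_1,\dots,\tau_r$ with empty intersection, form a $d$-graph on $r$ disjoint copies $V_1,\dots,V_r$ of $V\setminus A$. A choice of one vertex from each part other than $V_j$ is an edge if the underlying vertices form a clean $d$-set of type $\tau_j$. Since $d\geq 2$, a copy of $K_r^{(d)}$ has one vertex in each part and is an ordering of a bad set. Conversely, every bad set gives a copy in one of these $d$-graphs. The number of these $d$-graphs is bounded in terms of $\varepsilon_i$. By~\eqref{eq:bad}, Theorem~\ref{thm:removal} and the choice of $\varepsilon_{i+1}$, we can destroy all the copies by deleting at most $\eta\binom nd$ edges in total. The underlying $d$-sets prove the claim.

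No edge has a completing set, so every edge of $G-A$ is bad or has a face that is not clean. Hence there is a family $\mB$ of at most $2\eta\binom nd$ sets such that every edge of $G-A$ has at most $d$ faces outside $\mB$. Let $e_1$ be the number of edges with exactly one vertex in $A$. Summing the degrees of the $d$-subsets of $V\setminus A$ outside $\mB$ gives
\[
e_1+d\cdot e(G-A)\geq t(1-2\eta-o(1))\binom nd .
\]
We also have $d(e_1+e(G-A))\leq dc\binom nd=(t+(d-1)q)\binom nd$. Subtracting gives $e_1\leq(q+2t\eta+o(1))\binom nd$. Only $O(n^{r-2})$ edges have two or more vertices in $A$, so
\begin{equation}\label{eq:sumalpha}
\sum_{w\in A}\alpha_w\leq q+3t\eta .
\end{equation}

Every non-edge has at least $q$ hinges, so Observation~\ref{obs:kk} gives $\sum_w\alpha_w^{r/d}\geq q-o(1)$. The vertices outside $A$ contribute at most $rt\varepsilon_0^{1/d}\leq\eta$ to this sum. Together with~\eqref{eq:sumalpha}, this yields
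\begin{equation}\label{eq:gap}
\sum_{w\in A}\alpha_w\left(1-\alpha_w^{1/d}\right)\leq(3t+2)\eta .
\end{equation}
Suppose that $q+1$ vertices have $\alpha_w>\gamma$. They lie in $A$, so by~\eqref{eq:sumalpha} one of them has $\alpha_w\leq\theta$. Its term in~\eqref{eq:gap} exceeds $\gamma(1-\theta^{1/d})$, and all the terms are nonnegative. This contradicts the choice of $\eta$.
\end{proof}

A second count of hinges gives the error term.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be $K_p^{(r)}$-saturated with minimum codegree at least $t$. We may assume that $n$ is large and $e(G)\leq c\binom nd$. Put $\gamma=(4dtr^2)^{-d}$. By Lemma~\ref{lem:hubs} there is a $q$-set $Q$ outside which all vertices have degree at most $\gamma\binom nd$. Let $G'=G-Q$.

Call a $d$-set $T\subseteq V(G')$ \emph{sound} if $T\cup Q$ is a clique in $G$, and \emph{defective} otherwise. Let $g$ and $b$ be the numbers of sound and defective sets. Call $T$ \emph{heavy} if its degree in $G'$ exceeds $2t$. Call an edge of $G'$ \emph{wasteful} if it has at least two heavy faces, and let $\omega$ be the number of wasteful edges.

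Since $Q$ completes no edge, we can select a defective face of each edge of $G'$. Let $i(T)$ count the edges of $G'$ that have $T$ as an unselected face. If $T$ is sound, then $i(T)$ is its degree in $G'$. In that case $i(T)\geq m$, and $i(T)\geq m+i(T)/2$ if $T$ is also heavy. Each wasteful edge has an unselected heavy face, so
\[
d\cdot e(G')=\sum_T i(T)\geq mg+\frac12\sum_{T\text{ heavy}}i(T)\geq mg+\frac\omega2 .
\]
Each sound set forms an edge with each vertex of $Q$. Therefore
\begin{equation}\label{eq:count}
e(G)\geq qg+e(G')\geq c\left(\binom{n-q}{d}-b\right)+\frac{\omega}{2d}.
\end{equation}

To bound $b$, let $h$ be the number of pairs $(R,w)$ such that $w$ is a hinge of $R$ in $G'$. An $r$-subset of $V(G')$ with a defective face is not completed by $Q$, so it is an edge or has a hinge in $G'$. Thus
\begin{equation}\label{eq:b}
b(n-q-d)\leq r(e(G')+h).
\end{equation}

Consider a pair $(R,w)$ counted by $h$. Suppose first that $X+w$ is not heavy for some $(r-2)$-set $X\subseteq R$. Then the pair is determined by $X+w$, the vertex $w$ in it, and two of the at most $2t$ edges of $G'$ containing it. There are $O(n^d)$ such pairs.

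For each remaining pair, $T+w$ has $d\geq 2$ heavy faces containing $w$, and so is wasteful, for every face $T$ of $R$. Let $\omega_w\leq\gamma\binom nd$ be the number of wasteful edges at $w$. By Observation~\ref{obs:kk}, the number of remaining pairs is at most
\[
\sum_w\left(\omega_w\Big/\binom nd\right)^{r/d}\binom nr\leq\gamma^{1/d}n\sum_w\omega_w=r\gamma^{1/d}n\omega .
\]
Now~\eqref{eq:b} gives $b\leq O(n^{r-2})+2r^2\gamma^{1/d}\omega$. Since $c\leq t$, it follows that $cb\leq O(n^{r-2})+\omega/(2d)$, and~\eqref{eq:count} proves the theorem.
\end{proof}

\section{Upper bound}\label{sec:upper}

In Section~\ref{sec:tools} we reduce the problem to the construction of a simpler object, which we call a template. We build templates for $r=3$ in Section~\ref{sec:three}, and for $r\geq 4$ in Sections~\ref{sec:sums} and~\ref{sec:large}. In view of~\eqref{eq:bollobas}, we assume that $m\geq 1$.

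\subsection{Upper bound tools}\label{sec:tools}

Fix a set $U$ of $n-(q-1)-r(m+r)$ vertices. A \textbf{template} consists of an $r$-graph $H$ on $U$, a family $\mD$ of $d$-subsets of $U$ called \textbf{blocks}, and a family $\mX$ of $(r-2)$-subsets of $U$ called \textbf{exceptional sets}, such that
\begin{enumerate}
\item[(T1)] $H$ is $\Kr$-free and every edge of $H$ contains a block;
\item[(T2)] every block has degree at least $m+1$ in $H$;
\item[(T3)] every $d$-set of degree less than $m$ in $H$ contains an exceptional set.
\end{enumerate}
Its \textbf{cost} is the number of $r$-sets $R\subseteq U$ such that $R$ contains a block and $H\cup\{R\}$ is $\Kr$-free. This count includes the edges of $H$.

\begin{lemma}\label{lem:template}
For large $n$ and every template,
\[
\sat^r_t(n,p)\leq q\binom nd+\mathrm{cost}+O\left(|\mD|+n|\mX|+n^{r-2}\right).
\]
\end{lemma}

\begin{proof}
Add disjoint sets $Y_0,\dots,Y_{r-1}$ of $m+r$ new vertices each, let $Y$ be their union, and fix $v\in Y_1$. Give the vertices of $Y_j$ the label $j\in\Z_r$ and the vertices of $U$ the label $0$. Let $G_0$ consist of $H$ and the following edges:
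\begin{enumerate}
\item[(a)] all $r$-sets with label sum $1$ and at least two vertices in $Y$;
\item[(b)] $T+v$, for each $d$-set $T\subseteq U$ that is not a block;
\item[(c)] $T+y$, for each $y\in Y_1$ and each $d$-set $T\subseteq U$ of degree less than $m$ in $H$;
\item[(d)] $X+v+y$, for each $y\in Y-v$ and each $(r-2)$-set $X\subseteq U$ that is not exceptional.
\end{enumerate}
Every $d$-set has degree at least $m+1$ in $G_0$. This follows from (a) for sets that meet $Y$, from (T2) for blocks, and from $H$, (b) and (c) for the rest.

We claim that $G_0$ is $\Kr$-free. Suppose that $W$ is a clique of size $r+1$. By (T1), $W$ meets $Y$. Note that all edges in (a), (b) and (c) have label sum $1$.

\textbf{Case 1:} $W\cap Y=\{y\}$. The edge $W-y$ contains a block $D$, and $D+y$ is not an edge, a contradiction.

\textbf{Case 2:} $W\cap Y=\{v,y\}$ with $y\neq v$. The edge $W-v$ is of kind (c), so $y\in Y_1$ and $W$ contains an exceptional set $X$. Then $X+v+y$ has label sum $2$ and is not of kind (d), so it is not an edge.

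\textbf{Case 3:} $|W\cap Y|=3$ and $v\in W$. Take $x\in W\cap U$. Both $W-x$ and $W-v$ must be of kind (a), but their label sums differ.

\textbf{Case 4:} None of the above holds. Every $r$-subset of $W$ meets $Y$ and none is of kind (d), so all have label sum $1$. Then all vertices of $W$ have the same label, and these sums are $0$ in $\Z_r$, a contradiction.

Extend $G_0$ to a $\Kr$-saturated $r$-graph $G_1$ on the same vertex set. By (b), every edge of $G_1$ inside $U$ contains a block, so the number of these edges is at most the cost. At most $\binom nd$ edges contain $v$. If $T\subseteq U$ and $y\in Y-v$, then by (b) and (d), $T+y$ can be an edge only if $T$ is a block or contains an exceptional set. There are $O(|\mD|+n|\mX|)$ such edges. The remaining edges have at least two vertices in $Y$ and number $O(n^{r-2})$.

Finally, add $q-1$ further vertices and all $r$-sets that contain one of them. This adds at most $(q-1)\binom nd$ edges. The result is $K_p^{(r)}$-saturated, has $n$ vertices, and has minimum codegree at least $m+q=t$.
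\end{proof}

\subsection{Construction for 3-graphs}\label{sec:three}

\begin{construction}\label{con:three}
Let $r=3$. For $m\geq 3$, let $\Gamma$ be the graph on $\Z_{m-1}\times\{0,1\}$ in which two vertices are adjacent if they differ in exactly one coordinate. Color its vertices and edges with elements of $\Z_{m-1}$ by
\[
f(i,j)=i+j,\qquad g\big((i,j)(i',j')\big)=i+i'.
\]
For $m=1$, let $\Gamma$ be a single edge of color $0$ whose ends have colors $0$ and $1$.

Partition all but $O(1)$ vertices of $U$ into groups $U_1,U_2,\dots$, each carrying a copy of $\Gamma$. The blocks are the edges of these copies, and the exceptional sets are the leftover single vertices. For $a<b$, with $x,x'\in U_a$ and $z,z'\in U_b$, put into $H$
\begin{itemize}
\item every triple $xx'z$ such that $xx'$ is a block, and
\item every triple $xzz'$ such that $zz'$ is a block and $f(x)=g(zz')$.
\end{itemize}
\end{construction}

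\begin{theorem}\label{thm:three}
Let $r=3$. If $m\geq 3$, then $\sat^3_t(n,p)\leq(q+\frac m2)\binom n2+O(n)$. If $m=1$, then $\sat^3_t(n,p)\leq(q+\frac34)\binom n2+O(n)$.
\end{theorem}

\begin{proof}
In both cases $f$ is a proper coloring, and each vertex has a neighbor of every color other than its own.

Every edge of $H$ meets exactly two groups. A copy of $K_4^{(3)}$ would therefore consist of blocks $xx'\subseteq U_a$ and $zz'\subseteq U_b$ with $a<b$ and $f(x)=g(zz')=f(x')$. This is impossible, so (T1) holds. Every block forms an edge with some vertex of each other group, which gives (T2).

Let $x\in U_a$ and $z\in U_b$ with $a<b$. If $m\geq 3$, then $\Gamma$ is $(m-1)$-regular and each vertex meets exactly one edge of each color. So $xz$ has degree exactly $(m-1)+1=m$. Each edge of $H$ contains two such pairs, and hence $e(H)\leq\frac m2\binom n2$. If $m=1$, then $xz$ has degree at least $1$. Any two groups span three edges and four such pairs, so $e(H)\leq\frac34\binom n2$. In both cases (T3) holds.

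A non-edge that contains a block and meets two groups has the form $xzz'$, where $x$ is in the earlier group and $f(x)\neq g(zz')$. Choose a neighbor $x'$ of $x$ with $f(x')=g(zz')$. Adding $xzz'$ makes $\{x,x',z,z'\}$ a clique. So the cost is $e(H)+O(n)$, and Lemma~\ref{lem:template} applies.
\end{proof}

\subsection{Constructions from sums}\label{sec:sums}

For $r\geq 4$ we need the blocks to cover the $(r-2)$-sets evenly.

\begin{construction}\label{con:sums}
Let $r\geq 4$ and fix $\lambda\geq 1$. Identify all but $O(1)$ vertices of $U$ with $\Z_N$, and write $\sigma(S)$ for the sum of a set $S\subseteq\Z_N$. Two elements are \emph{close} if their difference lies in $\{-\lambda,\dots,\lambda\}$. The blocks are the $d$-subsets of $\Z_N$ with sum in $\{0,\dots,\lambda-1\}$ that contain neither two close elements nor two disjoint pairs with close sums. Let $H$ consist of all $r$-subsets of $U$ that contain a block. An $(r-2)$-set $X$ is exceptional unless $X\subseteq\Z_N$ and $X\cup\{j-\sigma(X)\}$ is a block for every $j\in\{0,\dots,\lambda-1\}$.
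\end{construction}

\begin{lemma}\label{lem:sums}
In Construction~\ref{con:sums}, $H$ is $\Kr$-free and $|\mX|=O(n^{r-3})$. Every $d$-set with no exceptional subset has degree at least $d\lambda$.
\end{lemma}

\begin{proof}
Suppose that $W$ is a clique of size $r+1\geq 5$. Let $J$ be the graph on $W$ whose edges are the pairs $P$ for which $W\setminus P$ is a block. It has no isolated vertex. If $J$ is a matching, it has three edges $P_1,P_2,P_3$. The blocks $W\setminus P_2$ and $W\setminus P_3$ have close sums, so $P_2$ and $P_3$ do too. But both lie in the block $W\setminus P_1$, a contradiction.

So $J$ has a path $xyz$. Comparing the sums of the two corresponding blocks shows that $x$ and $z$ are close. No block contains both, so every edge of $J$ meets $\{x,z\}$. A fourth vertex $u$ is then adjacent to $x$, say, and the path $yxu$ shows that every edge of $J$ also meets $\{y,u\}$. An edge at a fifth vertex cannot meet both pairs. Hence $H$ is $\Kr$-free.

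Let $X\subseteq\Z_N$ be exceptional. Substitute $j-\sigma(X)$ for the last element in the conditions that define a block. We find that the elements of $X$ satisfy one of $O(1)$ linear equations, each with some coefficient in $\{\pm1,\pm2\}$. Each equation has at most $2N^{r-3}$ solutions. Also, only $O(n^{r-3})$ sets of size $r-2$ meet $U\setminus\Z_N$.

Finally, let $T$ be a $d$-set with no exceptional subset. If $T$ is a block, its degree is $|U|-d$. Otherwise, for $x\in T$ and $0\leq j<\lambda$, put $w=j-\sigma(T)+x$. Then $T-x+w$ is a block, so $w\notin T$ and $T+w$ is an edge. Since $r\geq 4$, any two elements of $T$ lie in a common $(r-2)$-subset of $T$, and hence in a block, so they are not close. The $d\lambda$ vertices $w$ are therefore distinct.
\end{proof}

\begin{theorem}\label{thm:sums}
Let $r\geq 4$. Then $\sat^r_t(n,p)\leq(q+\lceil m/d\rceil)\binom nd+O(n^{r-2})$. If $m=1$, then $\sat^r_t(n,p)\leq(q+1-\varepsilon)\binom nd$ for some $\varepsilon>0$ and all large $n$.
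\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sums}, Construction~\ref{con:sums} with $\lambda=\lceil m/d\rceil$ is a template. Each $(r-2)$-set lies in at most $\lambda$ blocks, so $|\mD|\leq\frac\lambda d\binom n{d-1}$. The cost is at most $n|\mD|\leq\lambda\binom nd+O(n^{r-2})$, and Lemma~\ref{lem:template} gives the first statement.

For $m=1$, put $C=\{5,\dots,d+2\}$ and
\[
\tau_0=\{2,4\}\cup C,\qquad\tau_1=\{1,4\}\cup C,\qquad\tau_2=\{2,3\}\cup C.
\]
Let $L$ be the common sum of $\tau_1$ and $\tau_2$. Then $L>d+2$, and $\tau_0$ has sum $L+1$. Take Construction~\ref{con:sums} with $\lambda=2$ and $L\mid N$. A set has \emph{type} $\tau$ if its residues modulo $L$ are the elements of $\tau$, each occurring once. Keep only the blocks of sum $0$ that have neither type $\tau_1$ nor type $\tau_2$, and the blocks of sum $1$ and type $\tau_0$. Keep the edges that contain a kept block, and leave $\mX$ unchanged. Conditions (T1) and (T2) still hold.

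For (T3), let $T$ be a $d$-set with no exceptional subset, and suppose that no $(d-1)$-subset of $T$ lies in a kept block. Then each of these $d\geq 3$ subsets lies in a block of type $\tau_1$ or $\tau_2$. In particular the residues of $T$ are distinct. Two of the subsets lie in blocks of the same type $\tau_i$, so $T$ has type $\tau_i$. But then $T$ has a $(d-1)$-subset of type $\tau_i\cap\tau_0$, and the block of sum $1$ containing it has type $\tau_0$. This is a contradiction. Hence $T$ has positive degree.

There are $(N/L)^{d-1}-O(N^{d-2})$ blocks of each of the three types. So the number of kept blocks is at most
\[
\frac1d\binom N{d-1}-(N/L)^{d-1}+O(N^{d-2}).
\]
The cost is at most $n$ times this number, and Lemma~\ref{lem:template} gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
For $r\geq 4$ use Theorem~\ref{thm:sums}, noting that $\lceil m/d\rceil<m$ when $m\geq 2$. For $r=3$ and $m\neq 2$ use Theorem~\ref{thm:three}. For $r=3$ and $m=2$ we have $\sat^3_t(n,p)\leq\sat^3_{t+1}(n,p)\leq(q+\frac32)\binom n2+O(n)$.
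\end{proof}

\subsection{Construction for all large codegrees}\label{sec:large}

Let $r\geq 4$, and write $m=d\lambda+\rho$ with $0\leq\rho<d$. In Construction~\ref{con:sums}, a typical $d$-set $T$ gets $\lambda$ edges from each of its subsets $T-x$. We now arrange that exactly $\rho$ of these subsets supply one more edge. To do so, the blocks that form edges with a vertex must depend on that vertex, and the other blocks must be prevented from doing so.

Put $s=r-2$ and $k=2r$. A subset of a product $[k]\times S$ is \textbf{transversal} if its first coordinates are distinct. The set of these coordinates is its \textbf{support}. We begin with a signed design, built by a cancellation argument of the kind used by Graver and Jurkat~\cite{GJ} and Wilson~\cite{W}.

\begin{lemma}\label{lem:signed}
There is a positive integer $E=E(r)$ with the following property. For each $s$-set $J\subseteq[k]$ there is an integer-valued function $a_J$ on the transversal $d$-subsets of $[k]\times[E]$ such that, for every transversal $s$-set $X$,
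\[
\sum_{I\supseteq X}a_J(I)=\begin{cases}1&\text{if $X$ has support $J$,}\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The inclusion matrix of the $(d-1)$-subsets against the $d$-subsets of a $(2d-1)$-set is square and nonsingular~\cite{Got}. Let $E$ be the absolute value of its determinant. Every transversal $s$-set $X$ lies in a transversal $(2d-1)$-set. By Cramer's rule, there are integer weights whose sum is $E$ at $X$ and $0$ at every other $s$-set. It is therefore enough to satisfy the equations modulo $E$.

Put $\delta(1)=1-E$ and $\delta(e)=1$ for $2\leq e\leq E$. Fix a point $w$ whose first coordinate is outside $J$. For each $s$-set $X$ with support $J$, give $X+w$ the weight $\prod_{(j,e)\in X}\delta(e)$, and give all other $d$-sets weight $0$. The sum at an $s$-set with support $J$ is $1$ modulo $E$. The sum at an $s$-set containing $w$ is $0$, because $\sum_e\delta(e)=0$. All other sums are $0$ as well.
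\end{proof}

For $0\leq i\leq k$ and an $s$-set $J\subseteq[k]$, let $\chi_i(J)=1$ if $|J\cap[i]|<\rho$, and let $\chi_i(J)=0$ otherwise.

\begin{lemma}\label{lem:gadget}
Let $m$ be large in terms of $r$. There are a finite set $Z$, families $\mA_0,\dots,\mA_k$ of transversal $d$-subsets of $[k]\times[E]\times Z$, and a family $\mR$ of transversal $r$-subsets, such that the following hold for every $i$.
\begin{enumerate}
\item[(1)] Each transversal $s$-set with support $J$ lies in exactly $\lambda+\chi_i(J)$ members of $\mA_i$.
\item[(2)] $\mR$ is $\Kr$-free, and no member of $\mR$ has all its faces in $\mA_i$.
\item[(3)] Each transversal $d$-set lies in more than $m$ members of $\mR$.
\item[(4)] Each transversal $d$-set $D\notin\mA_i$ lies in a member of $\mR$ whose other faces all belong to $\mA_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=[k]\times[E]$. Each transversal $s$-subset of $P$ lies in $\kappa=(r+2)E$ transversal $d$-subsets. Let $\Omega$ be the set of pairs $(I,i)$, where $I$ is a transversal $d$-subset of $P$ and $0\leq i\leq k$. Put
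\[
L=8r^2,\qquad Z=\Z_r\times\Z_L^{\Omega}\times\Z_M,\qquad\mu=|Z|/L,
\]
where $M$ is the largest integer for which $\kappa\mu\leq\lambda$. Then $\lambda-\kappa\mu=O_r(1)$, and $M$ is large in terms of $r$. Define
\[
b_i(I)=\mu+\sum_J\big(\lambda-\kappa\mu+\chi_i(J)\big)a_J(I)=\mu+O_r(1).
\]
Exactly $\mu$ elements of $Z$ have coordinate $(I,i)$ equal to $0$. Add or remove $O_r(1)$ elements to obtain from them a set $S_{I,i}\subseteq Z$ of size $b_i(I)$.

For a transversal set $D\subseteq P\times Z$, let $I(D)$ be its projection to $P$, and let $\sigma(D)\in Z$ be the sum of its $Z$-coordinates. Let $\mA_i$ consist of the transversal $d$-sets $D$ with $\sigma(D)\in S_{I(D),i}$. Let $\mR$ consist of the transversal $r$-sets $R$ such that $\sigma(R)$ has $\Z_r$-coordinate $1$ and no $\mA_i$ contains all faces of $R$.

A transversal $s$-set $X$ lies in $\sum_{I\supseteq I(X)}b_i(I)$ members of $\mA_i$, so (1) follows from Lemma~\ref{lem:signed}. In a copy of $\Kr$ in $\mR$, all vertices would have the same $\Z_r$-coordinate, and the sum of $r$ of these would be $0$. This proves (2).

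For (3) and (4), fix a transversal $d$-set $D$ and a vertex $x_0\in D$. We extend $D$ to a transversal $r$-set $D+w$. There are $(r+1)E\geq\frac56\kappa$ choices for the $P$-coordinate of $w$. For each of them, at least
\[
\frac{|Z|}{r}\left(1-\frac{k+1}{L}\right)-O_r(1)\geq\frac{9|Z|}{10r}-O_r(1)
\]
choices of the $Z$-coordinate give $\sigma(D+w)$ the $\Z_r$-coordinate $1$ and put $D-x_0+w$ in none of the families $\mA_i$. Hence $D$ lies in at least $6r\kappa\mu-O_r(1)=6r\lambda-O_r(1)>m$ members of $\mR$. This proves (3).

For (4), fix the $P$-coordinate of $w$ and require that
\begin{itemize}
\item $\sigma(D+w)$ has $\Z_r$-coordinate $1$;
\item for each $x\in D$, coordinate $(I(D-x+w),i)$ of $\sigma(D-x+w)$ is $0$;
\item for each $j\neq i$, coordinate $(I(D-x_0+w),j)$ of $\sigma(D-x_0+w)$ is $1$.
\end{itemize}
These conditions prescribe distinct coordinates of $w$, so they have at least $M$ solutions. For all but $O_r(1)$ solutions, none of the sums $\sigma(D-x+w)$ is an element that was added or removed above. For such a $w$, every face of $D+w$ other than $D$ lies in $\mA_i$, while $D\notin\mA_i$ and $D-x_0+w\notin\mA_j$ for $j\neq i$. Thus $D+w\in\mR$, as required.
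\end{proof}

We place copies of this structure along a sparse partial Steiner system. The next statement is a special case of a theorem of Glock, Joos, Kim, K\"uhn and Lichev, proved independently by Delcourt and Postle.

\begin{theorem}[\cite{DP,GJKKL}]\label{thm:steiner}
Fix $k>s\geq 2$. As $N\to\infty$, there is a family of $(1-o(1))\binom Ns/\binom ks$ subsets of $[N]$ of size $k$ such that any two share fewer than $s$ points and any three span more than $3k-2s$ points.
\end{theorem}

\begin{construction}\label{con:large}
Partition all but $O(1)$ vertices of $U$ into groups $U_1,\dots,U_N$, each a copy of $[E]\times Z$. For each member $\{j_1<\dots<j_k\}$ of the family in Theorem~\ref{thm:steiner}, call $C=U_{j_1}\cup\dots\cup U_{j_k}$ a \emph{cluster}, and identify it with $[k]\times[E]\times Z$ in this order. Put into $H$
\begin{itemize}
\item the members of $\mR$ in $C$, and
\item the sets $D+z$, where $z$ lies in a group $U_j$ outside $C$, and $D$ is a member of $\mA_i$ in $C$ for $i=|\{a:j_a<j\}|$.
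\end{itemize}
The blocks are the transversal $d$-subsets of the clusters. An $s$-set is exceptional unless it is a transversal subset of a cluster.
\end{construction}

\begin{theorem}\label{thm:large}
If $r\geq 4$ and $m$ is large in terms of $r$, then $\sat^r_t(n,p)\leq(c+o(1))\binom nd$.
\end{theorem}

\begin{proof}
We show that Construction~\ref{con:large} is a template. We repeatedly use the fact that $s$ vertices from distinct groups lie in at most one cluster.

Every edge contains a block and has its vertices in distinct groups. Suppose that $W$ is a clique of size $r+1$. Its vertices also lie in distinct groups.

\textbf{Case 1:} Some cluster $C$ contains at least $r$ vertices of $W$. Every block in $W$ has at least $s$ vertices in $C$, and so lies in $C$. If $W\subseteq C$, then $W$ is a clique in $\mR$. Otherwise $W=R+z$ with $R\subseteq C$ and $z\notin C$. Then $R\in\mR$, and all faces of $R$ lie in the family $\mA_i$ assigned to $z$. Both possibilities contradict Lemma~\ref{lem:gadget}(2).

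\textbf{Case 2:} No cluster contains $r$ vertices of $W$. Distinct blocks in $W$ then lie in distinct clusters, so they share at most $r-3$ vertices. Their complements in $W$ are therefore disjoint pairs. These pairs cover $W$, so there are at least three blocks $D_1,D_2,D_3$. We have $|D_1\cap D_2|=r-3$ and $D_3\subseteq W=D_1\cup D_2$. The three clusters span at most $3k-(r-3)-(r-1)=3k-2s$ groups, contrary to Theorem~\ref{thm:steiner}.

This proves (T1), and (T2) is Lemma~\ref{lem:gadget}(3). For (T3), let $T$ be a $d$-set that is not a block and has no exceptional subset. Its vertices lie in distinct groups, and each $x\in T$ is outside the cluster containing $T-x$. Order the vertices of $T$ by their groups. By Lemma~\ref{lem:gadget}(1), the number of edges $D+x$ with $D$ a block containing $T-x$ is $\lambda+1$ if $x$ is among the first $\rho$ vertices, and $\lambda$ otherwise. If one edge arose from two vertices $x$, it would contain two blocks sharing $s$ vertices. It would then lie in a cluster, and $T$ would be a block. So $T$ has degree at least $d\lambda+\rho=m$.

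It remains to bound the cost. There are $O(n^{r-2})$ blocks. Hence only $O(n^{r-2})$ sets $D+z$, with $D$ a block, have $z$ in the cluster of $D$ or in no group. By Lemma~\ref{lem:gadget}(4), every other set $D+z$ is an edge or creates a $\Kr$ when added. Charge each of these edges to its $d$ faces containing $z$. By Lemma~\ref{lem:gadget}(1), as in the previous paragraph, no $d$-set is charged more than $m$ times. So the cost is at most $\frac md\binom nd+O(n^{r-2})$. Since $|\mX|=o(n^{r-2})$, Lemma~\ref{lem:template} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds follow from Theorem~\ref{thm:lower}. For $r=3$, the condition $t\geq p$ says that $m\geq 3$, and Theorem~\ref{thm:three} gives the upper bound in both parts. For $r\geq 4$, part (i) follows from Theorem~\ref{thm:sums}, or from~\eqref{eq:bollobas} if $m=0$, and part (ii) follows from Theorem~\ref{thm:large}.
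\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Conjecture~\ref{conj:day} is now decided for all parameters, but we have not found the leading coefficient in every case. For $r=3$ the remaining values are $t=p-2$ and $t=p-1$. For $r\geq 4$ they are those with $m<m_0(r)$ and $d\nmid m$. There our lower and upper bounds on the coefficient are $q+m/d$ and at most $q+\lceil m/d\rceil$. In the smallest open case, Theorems~\ref{thm:lower} and~\ref{thm:three} give
\[
\frac32\binom n2-O(n)\leq\sat^3_2(n,4)\leq\frac74\binom n2+O(n).
\]

\begin{problem}
Determine $\sat^3_2(n,4)$ asymptotically.
\end{problem}

\end{document}
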